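# The shifted Funk–Radon transform at rational angles: injectivity uniformly in the dimension

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $1\le k\le n-1$ and $0<t<\pi/2$. The shifted Funk–Radon transform $R_t$ averages a function on $S^n$ over the points at distance $t$ from a great $k$-sphere. Rubin [1, Theorem 1.1] proved that $R_t$ is injective on $L^1_{\rm even}(S^n)$ if and only if
$$P_m^{(\alpha,\beta)}(\cos 2t)\ne0\quad\text{for all }m\ge0,\qquad \alpha=\frac{n-k}2-1,\quad \beta=\frac{k-1}2. \tag{1}$$
His proof shows that a function in the kernel has harmonic components only in the degrees $2m$ for which (1) fails. He remarks that the criterion gives no answer for particular angles such as $\pi/5$ or $\pi/6$.

### Previous results

Rational angles have been studied through large-degree asymptotics with the dimension fixed: see Rubin [2] for $k=n-1$, and [3, 4]. Han and Rahimi [5] treat almost every irrational angle.

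Deng [6] proved Stieltjes' irreducibility conjecture for Legendre polynomials. Nguyen-Dang [7] proved that $P_m^{(\alpha,\beta)}$ is irreducible for fixed distinct integers $\alpha,\beta\ge0$ and large $m$. For $\alpha=\beta\in\mathbb Z_{\ge0}$ he proved irreducibility, apart from the factor $x$, when $\lfloor m/2\rfloor\ge\max(8\alpha,M_0)$ with $M_0$ absolute, and in all degrees when $\alpha\le1$.

It is also known that nonzero roots of Legendre polynomials are not cosines of rational angles (Wahab [8]; see Kadets–Mangoubi [9]). Cyr [10] proved the corresponding statement for $\tan\nu\phi=\nu\tan\phi$.

These results settle a few individual pairs $(n,k)$, or require the degree to be large compared with the dimension. Here the dimension, the codimension, the degree and the angle all vary freely.

### New results

**Theorem A.** *Let $t=\pi a/N\in(0,\pi/2)$ with $\gcd(a,N)=1$, and let $(n,k)\ne(3,2),(5,2)$. Consider $R_t$ on $L^1_{\rm even}(S^n)$.*

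*(a) There are only finitely many triples $(n,k,t)$ in total with $t\notin\{\pi/6,\pi/4,\pi/3\}$ for which $R_t$ is not injective. For these the kernel is finite-dimensional.*

*Moreover, $R_t$ is injective without exception in each of the following cases:*

*(b) $n$ is even;*

*(c) $N$ is not of the form $p^e$, $2p^e$ ($p$ prime), $3\cdot2^e$ or $20$;*

*(d) $n-k\in\{1,3\}$ and $N\ge5$ is odd.*

Thus there are absolute constants $N_0,n_0$ with the following properties. If $N>N_0$, then $R_t$ is injective for all $(n,k)\neq(3,2),(5,2)$. If $n>n_0$, then $R_t$ is injective for every $k$ and every rational angle other than $\pi/6,\pi/4,\pi/3$. By (d) and the discussion of $(3,2)$ below, $R_{\pi/5}$ is injective for $k=n-1$ in every dimension.

None of the exclusions in (a) can be dropped.

- For $m=1$, (1) fails exactly when $\sin^2t=(n-k)/(n+1)$. So each of the three angles is non-injective for infinitely many $(n,k)$.
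- For $(5,2)$ the polynomial in (1) is proportional to $\sin((2m+2)t)/\sin2t$. So every rational angle is non-injective.
- For $(3,2)$ it is proportional to $\cos((2m+1)t)/\cos t$. So injectivity fails exactly when $N\equiv2\pmod4$.

I do not determine the finite set in (a), and I know no element of it. Nor do I classify the three special angles for odd $n$.

Put $\mathcal P=\{-\frac12,0,\frac12,1,\dots\}$, and call $(\alpha,\beta)$ a *Chebyshev pair* if $\alpha^2=\beta^2=\frac14$. A *solution* is a quadruple $(m,\alpha,\beta,t)$ such that $(\alpha,\beta)\in\mathcal P^2$ is not a Chebyshev pair, $t=\pi a/N\in(0,\pi/2)$ in lowest terms, and $P_m^{(\alpha,\beta)}(\cos2t)=0$. By (1), Theorem A follows from the next statement.

**Theorem B.**

*(a) There are only finitely many solutions with $N\notin\{3,4,6\}$.*

*(b) Every solution has $\alpha+\beta\in\mathbb Z$.*

*(c) In every solution, $N$ is of the form $p^e$, $2p^e$, $3\cdot2^e$ or $20$.*

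*(d) No solution has $\alpha=\pm\frac12$ and $N\ge5$ odd.*

The comparison of the real and $\ell$-adic sizes of a derivative at a root follows [6, 7]. It is combined here with a descent of Lucas–Dwork type in all three parameters, and with counting primes by fractional parts in the manner of Chebyshev and Chudnovsky. Part (b) is a short argument in the style of [8]. Parts (c) and (d) use nilpotence of the $p$-curvature, an idea of Katz and Honda.

## 2. Preliminaries

Write $x!=\Gamma(x+1)$ and
$$P(x)=P_m^{(\alpha,\beta)}(1-2x),\qquad w(x)=x^\alpha(1-x)^\beta,\qquad \gamma=2m+\alpha+\beta+1 .$$
The following formulas are standard [11, Ch. IV]:
$$P(x)=\sum_j\binom{m+\alpha}{m-j}\binom{m+\alpha+\beta+j}{j}(-x)^j=\sum_j\binom{m+\alpha}{m-j}\binom{m+\beta}{j}(-x)^j(1-x)^{m-j}, \tag{2}$$
$$\gamma\int_0^1P^2w\,dx=H:=\frac{(m+\alpha)!\,(m+\beta)!}{m!\,(m+\alpha+\beta)!}, \tag{3}$$
$$x(1-x)P''+(\alpha+1-(\alpha+\beta+2)x)P'+m(\gamma-m)P=0. \tag{4}$$
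The function $u=(\sin\theta)^{\alpha+1/2}(\cos\theta)^{\beta+1/2}P(\sin^2\theta)$ satisfies
$$u''+\Big(\gamma^2-\frac A{\sin^2\theta}-\frac B{\cos^2\theta}\Big)u=0,\qquad A=\alpha^2-\tfrac14,\quad B=\beta^2-\tfrac14. \tag{5}$$

Put $s=\sin^2t$ and $\zeta=e^{2it}$, a primitive $N$th root of unity. Then
$$4s=(1-\zeta)(1-\zeta^{-1}),\qquad 4(1-s)=(1+\zeta)(1+\zeta^{-1}).$$
The degree of $s$ is $d=\varphi(N)/2$, and $\sin^2(\pi/N)$ is one of its conjugates. We have $d\ge2$ exactly when $N\notin\{3,4,6\}$. The symmetry $(\alpha,\beta,t)\mapsto(\beta,\alpha,\pi/2-t)$ preserves solutions and preserves $d$.

For each prime $\ell$, fix an extension $v_\ell$ of the $\ell$-adic valuation to $\overline{\mathbb Q}$. If $\omega\neq1$ is a root of unity, then $0\le v_\ell(1-\omega)\le1/(\ell-1)$.

**Proof of Theorem B(b).** Suppose $\alpha+\beta\notin\mathbb Z$. By symmetry, assume $\alpha\in\mathbb Z$. By (2), the coefficient of $(-x)^j$ in $m!P(2x)$ is
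$$\binom mj\frac{(m+\alpha)!}{(\alpha+j)!}\prod_{i=1}^j2(m+\alpha+\beta+i).$$
This is an integer, and it is odd for $j=m$. Hence every root of $P$ has $v_2\ge1$. But $v_2(s)=2v_2(1-\zeta)-2\le0$. ∎

**In the rest of this section and in §§3–6, solutions are assumed to satisfy $d\ge2$ and $\alpha\ge\beta$.** In particular $N\ge5$ and $\alpha\ge0$. The parameters are both integers or both *half-integers*, meaning elements of $\frac12+\mathbb Z$.

Let $\langle\cdot\rangle$ denote the average over the $d$ conjugates. For $0\ne x\in\mathbb Q(s)$, the product formula reads
$$\langle\log|x|\rangle=\sum_\ell\langle v_\ell(x)\rangle\log\ell .$$
With $\Phi_N$ the cyclotomic polynomial, put
$$e_+=\langle\log4s\rangle=\frac{\log\Phi_N(1)}d,\qquad e_-=\langle\log4(1-s)\rangle=\frac{\log\Phi_N(-1)}d .$$
Recall that $\Phi_N(1)=p$ if $N=p^e$, that $\Phi_N(-1)=p$ if $N=2p^e$, and that these values are $1$ otherwise. Hence
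$$e_\pm\ge0,\qquad e_++e_-\le\tfrac12\log5<0.81,\qquad e_\pm<\log2\ \text{ if }N\ne5,10. \tag{6}$$

**Lemma 1.** *A solution satisfies $\alpha\le\frac12+(\gamma+1)\sin(\pi/N)$. In particular, $\gamma\ge1.7\alpha-2$.*

*Proof.* The function $u$ vanishes at $0$ and at $\pi/N$. At a maximum of $|u|$ between these points, the coefficient in (5) is nonnegative. Since $B\ge-\frac14$, this gives $A\le(\gamma^2+1)\sin^2(\pi/N)$. Finally, $1/\sin(\pi/5)>1.7$. ∎

**Lemma 2.** *A solution has $m\ge3$ and $\alpha\ne\frac32$.*

*Proof.* We have $m\ge d\ge 2$. If $m=2$, then $N\in\{5,8,10,12\}$ and
$$\frac{P(x)}{P(0)}=1-2\frac bc\,x+\frac{b(b+1)}{c(c+1)}x^2,\qquad b=\alpha+\beta+3>c=\alpha+1 .$$
The two roots determine $b/c$ and $(b+1)/(c+1)$, and hence $(\alpha,\beta)$. For $N=5,8,10$ they are the roots of $\sin5t/\sin t$, $\cos4t$ and $\cos5t/\cos t$ respectively, so the pair is Chebyshev. For $N=12$ the polynomial is $1-16x+16x^2$, which gives $\alpha=-5/6$. Thus $m\ge3$.

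Let $\alpha=\frac32$. Put $(\nu,\phi)=(\gamma,\theta)$ if $\beta=\pm\frac12$, and $(\nu,\phi)=(\gamma/2,2\theta)$ if $\beta=\frac32$. Then $\nu\ge5$ is an integer, and (5) becomes $u_{\phi\phi}+(\nu^2-2/\sin^2\phi)u=0$. Its solution that is bounded at $0$ is proportional to
$$\big[(\nu-1)\sin(\nu+1)\phi-(\nu+1)\sin(\nu-1)\phi\big]/\sin\phi .$$
This leads to the equation of [10].

At $\theta=t$ the two sines in the bracket cannot both vanish, since $t\ne\pi/4$. So, up to a root of unity, $(\nu+1)/(\nu-1)$ equals $(1-\omega_1)/(1-\omega_2)$ for roots of unity $\omega_i\ne1$. Taking valuations shows that this rational number is $\frac12$, $1$ or $2$. That is impossible for $\nu\ge5$. ∎

For a nonzero rational multiple $P^*$ of $P$ and a root $s$ of $P$, put
$$\kappa=(P^*)'(s),\qquad W=\int_0^1\frac{P^*(x)}{x-s}\,w(x)\,dx,\qquad H^*=\gamma\int_0^1(P^*)^2w\,dx .$$

**Lemma 3.** *We have $s(1-s)\kappa W=H^*$ and $0<W/\kappa\le2w(s)$. In particular, $H^*\le\kappa^2w(s)$.*

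*Proof.* The number $\lambda=W/\kappa$ is the Gauss quadrature weight at $s$, and the identity is [11, (15.3.1)].

If $\beta\ge0$, then $\log w$ is concave. So there is a function $G(x)=e^{c(x-s)}$ with $Gw\le w(s)$ on $(0,1)$. Since $G^{(2m)}\ge0$, the remainder of Gauss quadrature for $G$ is nonnegative. All weights are positive, so $\lambda\le\int_0^1Gw\le w(s)$.

If $\beta=-\frac12$, choose $G$ with $G(x)x^\alpha\le s^\alpha$ instead. This gives $\lambda\le2s^\alpha\le2w(s)$. ∎

Suppose from now on that Theorem B(a) is false. Only finitely many solutions have bounded $\gamma$, so there is a sequence of solutions with $\gamma\to\infty$. Passing to a subsequence, we may assume that the parameters are all integers or all half-integers. We may also assume that either $t$ is constant or $N\to\infty$. The symbol $o(\gamma)$ refers to this sequence.

## 3. Descent modulo a large prime

For $b\in\mathcal P$ and $x>1$, let $[b]_x$ be the largest element of $b+\mathbb Z$ not exceeding $b/x$. This function is superadditive in $b$.

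Fix a prime $\ell$ with $\ell^2>2\gamma$, and write $[b]=[b]_\ell$. For $b\le\gamma$,
$$v_\ell(b!)=[b]\quad(b\in\mathbb Z),\qquad v_\ell(b!/\sqrt\pi)=[b]+\tfrac12\quad(b\notin\mathbb Z). \tag{7}$$
The one factor of $(b+1)\cdots(b+\ell)$ divisible by $\ell$ is $\ell([b]+1)$. Wilson's theorem therefore gives
$$\frac{(b+\ell)!}{\ell\; b!}\equiv-([b]+1)\pmod\ell. \tag{8}$$

By (2), $P(x)=(m+\alpha)!\,(m+\beta)!\,(1-x)^mF\big(\frac{x}{x-1}\big)$, where
$$F(X)=\sum_{j=0}^mc_jX^j,\qquad c_j=\frac1{j!\,(m-j)!\,(\alpha+j)!\,(m+\beta-j)!}.$$
For $0\le r\le\min(m,\ell-1)$, put
$$m'=[m-r],\qquad \alpha'=[\alpha+r],\qquad \beta'=[m+\beta-r]-m'. \tag{9}$$
Then $\alpha',\beta'\in\mathcal P\cap(\alpha+\mathbb Z)$. Let $\widetilde F=\sum \tilde c_iX^i$ be the polynomial attached in the same way to $(m',\alpha',\beta')$. By (8), for $0\le i<m'$,
$$\frac{c_{r+\ell(i+1)}}{c_{r+\ell i}}\equiv\frac{(m'-i)(m'+\beta'-i)}{(i+1)(\alpha'+i+1)}=\frac{\tilde c_{i+1}}{\tilde c_i}\pmod\ell. \tag{10}$$
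All four factors are $\ell$-adic units, because $2\gamma/\ell<\ell$.

Hence $\min_jv_\ell(c_j/c_0)$ is attained at some $r<\ell$. Choose such an $r$, and call (9) the *reduced triple*. The polynomials $F/c_r$ and $P/\big((m+\alpha)!(m+\beta)!\,c_r\big)$ are then *$\ell$-primitive*: they are $\ell$-integral with nonzero reduction.

**Lemma 4.** *Fix $t$ and $\varepsilon>0$. The following holds for solutions with this $t$ and sufficiently large $\gamma$. If $\ell>\varepsilon\gamma$, $P^*$ is $\ell$-primitive, and some conjugate of $\kappa$ has positive $v_\ell$, then $P_{m'}^{(\alpha',\beta')}(\cos2t)=0$.*

*Proof.* We may assume $\ell\nmid2N$. Replace $s$ by the conjugate in question. Since $s(1-s)$ is a unit, repeated differentiation of (4) shows that all derivatives of $P^*$ at $s$ have positive valuation. So the reduction of $P^*$ has a zero of order at least $\ell$ at $s$.

Put $X_0=s/(s-1)$. The reduction of $F/c_r$ is then divisible by $(X-X_0)^\ell=X^\ell-X_0^\ell$. Keeping only the exponents congruent to $r$ modulo $\ell$ and using (10), we obtain
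$$v_\ell\big(\widetilde F(X_0^\ell)/\tilde c_0\big)>0.$$
Now $X_0^\ell$ is congruent to the conjugate $X_1$ of $X_0$ given by $\zeta\mapsto\zeta^\ell$. Since $m',\alpha',\beta'\le1/\varepsilon+1$, the number $\widetilde F(X_1)/\tilde c_0$ lies in a finite set depending only on $t$ and $\varepsilon$. The nonzero members of this set are units at all large primes. So $\widetilde F(X_1)=0$, and the claim follows by conjugation. ∎

## 4. Integer parameters

Let $\alpha,\beta\in\mathbb Z$, and take $P^*$ primitive in $\mathbb Z[x]$.

For any prime $\ell$, choose $j$ with $v_\ell(c_j)$ minimal. By (3), up to an $\ell$-adic unit,
$$\frac1{H^*}=\binom mj\binom{m+\alpha}{m-j}\binom{m+\beta}j\binom{m+\alpha+\beta}{\alpha+j}.$$
Thus $1/H^*$ is a positive integer.

For odd $\ell$, the polynomial $P^*(x)/(x-s)$ has $\ell$-integral coefficients. Integrating term by term gives
$$v_\ell(W)\ge-\lfloor\log_\ell(m+\alpha+\beta)\rfloor,\qquad\text{hence}\qquad v_\ell(\kappa)\le\lfloor\log_\ell\gamma\rfloor \tag{11}$$
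by Lemma 3.

At the prime $2$, we have $v_2(s)=v_2(1-s)=-\rho$. Here $\rho=2-1/d$ if $N$ is a power of $2$, and $\rho=2$ otherwise. The polynomial $P^*(x)/(1-x/s)$ has $2$-integral coefficients, and orthogonality gives
$$W=s^{-m}\int_0^1 \frac{x^mP^*(x)}{x-s}\,w(x)\,dx .$$
Therefore
$$v_2(W)\ge(m+1)\rho-\log_2\gamma,\qquad v_2(\kappa)\le-(m-1)\rho+\log_2\gamma. \tag{12}$$
The bounds (11) and (12) hold for every conjugate.

**The case $N\to\infty$.** Lemma 3 gives $W^2\le2/(s(1-s))$, so $\langle\log|W|\rangle$ is bounded above. By the product formula, (11), (12) and the prime number theorem,
$$m\rho\log2\le m+\alpha+\beta+o(\gamma).$$
Here $\rho\to2$, and $\alpha+\beta=o(\gamma)$ by Lemma 1. This contradicts $\log4>1$.

**The case of constant $t$.** Fix $\varepsilon>0$. If $\ell>\max(m/3,\varepsilon\gamma)$, then $m'\le2$. By Lemmas 2 and 4, every conjugate of $\kappa$ is then a unit at $\ell$, once $\gamma$ is large. Hence (11) and (12) give
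$$\langle\log|\kappa|\rangle\le-m\rho\log2+m/3+\varepsilon\gamma+o(\gamma).$$

For a lower bound, consider $f=(P^*)^2w\in\mathbb Z[x]$. It has degree $\gamma-1$ and is nonnegative on $[0,1]$. The roots of $P$ are simple, so one of $f(\frac12)$, $f''(\frac12)$ is nonzero, and hence at least $2^{-\gamma}$ in absolute value. Markov's inequality then gives $\log H^*\ge-\gamma\log2-O(\log\gamma)$. By Lemma 3,
$$2\langle\log|\kappa|\rangle\ge-\gamma\log2+(\alpha+\beta)\log4-\alpha e_+-\beta e_--O(\log\gamma).$$

Since $\varepsilon$ is arbitrary, the two bounds yield
$$2m\big((\rho-1)\log2-\tfrac13\big)+\alpha(\log2-e_+)+\beta(\log2-e_-)\le o(\gamma). \tag{13}$$

- If $N\ne5,10$, all three coefficients are positive, by (6), $\rho\ge\frac32$ and $\frac12\log2>\frac13$.
- If $N=10$, the left side is at least $0.7m+0.69\alpha-0.12\beta$, and $\alpha\ge\beta$.
- If $N=5$, it is at least $0.7m-0.12\alpha+0.69\beta$. Lemma 1 gives $0.7\alpha\le2m+\beta+3$, so this is at least $0.09(m+\alpha+\beta)-1$.

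Each case contradicts (13).

## 5. Half-integer parameters: bounding the degree

**Proposition 5.** *There is an absolute constant $C$ such that every half-integer solution satisfies $\gamma\le C\alpha$.*

*Proof.* Put $h=\alpha-\beta$, $c=\beta+\frac12$ and $g=h+c=\alpha+\frac12$. These are nonnegative integers with $\gamma=2m+h+2c$, and $g\ge3$ by Lemma 2. We may assume $\gamma\ge4g$.

*Step 1: an auxiliary polynomial.* Let $\xi=\omega+\omega^{-1}$, $\eta=\xi^2$ and
$$\mathcal D=\frac1{c!\,h!}\,\partial_\eta^{\,c}\,\partial_\xi^{\,h}.$$
Put $\omega_0=e^{it}$, $\xi_0=\omega_0+\omega_0^{-1}$, $\sigma=\omega_0-\omega_0^{-1}$ and $\Theta=4\xi_0^2\sigma^2\neq0$. Define
$$f(x)=\Theta^g\,\omega^{-x}\,\mathcal D\omega^x\big|_{\omega=\omega_0}.$$
This is a polynomial in $x$ of degree exactly $g$, and $f(0)=0$.

The functions $\omega^{\pm\gamma}$ solve Chebyshev's equation in $\xi$. Their $h$th derivatives solve a Gegenbauer equation. In the variable $1-\eta/4$, that equation is (4) for the triple $(m+c,h-\frac12,-\frac12)$. After $c$ further derivatives, we find that $\mathcal D\omega^{\pm\gamma}$ solve (4) for $(m,\alpha,\beta)$.

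For $j\in\mathbb Z$, the function $T_j=\omega^j+\omega^{-j}$ is a polynomial in $\xi$ of degree $|j|$ with the parity of $j$. So $\mathcal DT_\gamma$ is a nonzero multiple of $P(1-\eta/4)$, and it vanishes at $\omega_0$. The solution $\mathcal D\omega^{-\gamma}$ is not identically zero and decays as $\omega\to\infty$. It is therefore independent of $P$ and cannot also vanish at $\omega_0$.

Moreover, $\mathcal DT_j=0$ for $j\in K=K_0\cup K_1$, where
$$K_0=\{j\equiv h\ (\mathrm{mod}\ 2):|j|\le h+2c-2\},\qquad K_1=\{j\not\equiv h\ (\mathrm{mod}\ 2):|j|<h\}.$$
Note that $|K|=2g-1$ and $0\in K\subset(-2g,2g)$. We have shown that
$$\zeta^jf(j)+f(-j)=0\quad(j\in K\cup\{\gamma\}),\qquad f(\gamma)\ne0. \tag{14}$$

*Step 2: integrality and size.* By Taylor's formula, $f(x)$ is the coefficient of $X_1^cX_2^h$ in $(\omega/\omega_0)^x$, where $\omega$ is the branch through $\omega_0$ determined by
$$\xi=\xi_0\sqrt{1+4\sigma^2X_1}+\Theta X_2=:\xi_0+\sigma^2E.$$
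The series $E$ has coefficients in $\mathbb Z[\omega_0]$ and no constant term. Writing $\omega=\omega_0+\sigma V$, we get $V+V^2=E(\omega_0+\sigma V)$. So $V$ has the same two properties, and
$$f(x)=\sum_{i=1}^ga_i\binom xi,\qquad a_i\in\mathbb Z[\omega_0].$$
Let $L=\operatorname{lcm}(1,\dots,g)$. For integers $x,y$, Vandermonde's identity shows that
$$x-y\ \text{ divides }\ L\,(f(x)-f(y)). \tag{15}$$

Now let $|X_1|,|X_2|\le g/(400\gamma)$. Then $|\xi-\xi_0|\le0.06\,|\sigma|^2g/\gamma$. The distance from $\xi_0$ to $\pm2$ is at least $|\sigma|^2/4$, so on this disc
$$|d\log\omega/d\xi|=|\xi^2-4|^{-1/2}\le2/|\sigma| .$$
Thus $|\omega^\gamma|\le e^g$, and Cauchy's estimate gives $|f(\gamma)|\le(400e\gamma/g)^g$. The same argument applies to every conjugate of $\omega_0$.

*Step 3: a large divisor.* Put
$$K'=\{0\}\cup\{j\in K:N\nmid\gamma-j\},\qquad r=|K'|,\qquad M=\operatorname{lcm}_{j\in K'}(\gamma-j).$$
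By (14) and (15), $\gamma-j$ divides $L(\zeta^j-\zeta^\gamma)f(\gamma)$ for $j\in K$. Also $\gamma$ divides $Lf(\gamma)$, because $f(0)=0$. So $M$ divides the nonzero algebraic integer
$$Lf(\gamma)\prod_{j\in K,\ N\nmid\gamma-j}(\zeta^j-\zeta^\gamma).$$
Taking norms gives
$$\log M\le g\log(\gamma/g)+O(g). \tag{16}$$

For a prime power $q$, let $n_q$ count the $j\in K'$ with $q\mid\gamma-j$. Always $n_q\le4g/q+1$, and $n_q\le1$ if $q\ge4g$.

For odd $q$ we also have $n_q\le r/q+5$. Indeed, at most $|K_i|/q+1$ elements of $K_i$ satisfy $q\mid\gamma-j$. Suppose $b_i$ elements of $K_i$ satisfy $N\mid\gamma-j$. Their quotients $(\gamma-j)/N$ form a progression of difference $1$ or $2$, so at least $b_i/q-1$ of them satisfy $q\mid\gamma-j$. Subtracting, summing over $i$ and allowing for $j=0$ gives the bound.

With $\Lambda$ the von Mangoldt function, the estimates of Chebyshev and Mertens now give
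$$\sum_{j\in K'}\log(\gamma-j)-\log M=\sum_q\Lambda(q)\max(n_q-1,0)\le r\log g+O(g).$$
Since $\gamma-j\ge\gamma/2$, comparison with (16) yields
$$(r-g)\log(\gamma/g)\le O(g), \tag{17}$$
with an absolute constant.

*Step 4: $r-g\ge g/10$.* If $N$ is even, then $N\ge8$ and only elements of $K_0$ can be omitted from $K'$. So at most $\lceil g/2\rceil$ are omitted. If $N$ is odd, at most $\sum_i(|K_i|+4)/5=(2g+7)/5$ are omitted. This proves the claim for $g\ge5$, and for $g=4$ with $N$ even.

For $g=4$, the set $K\setminus\{0\}$ is one of $\pm\{1,2,3\}$, $\pm\{1,2,4\}$, $\pm\{1,3,5\}$, $\pm\{2,4,6\}$. None has three elements congruent modulo an odd $N\ge5$, so $r\ge5$.

For $g=3$, it is one of $\pm\{1,2\}$, $\pm\{1,3\}$, $\pm\{2,4\}$. Hence $r\ge4$, unless $K=\{0,\pm2,\pm4\}$, $N=8$ and $\gamma\equiv4\pmod 8$. In that case (14) makes the cubic $f(x)-f(-x)$ vanish at $0$, $\pm4$ and $\gamma$, which is impossible.

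So (17) bounds $\gamma/g$. ∎

By Proposition 5 and Lemma 1, $N$ is bounded. Thus $t$ is constant along our sequence.

## 6. Half-integer parameters: counting primes

Since $4^i\binom bi\in\mathbb Z$ for half-integers $b$, formula (2) shows that $4^mP(Y/4)\in\mathbb Z[Y]$. Let $R$ be its primitive part. Put $P^*(x)=R(4x)$, $y=4s$ and $\kappa_1=R'(y)=\kappa/4$.

The functional
$$I(f)=\frac1\pi\int_0^4f(Y)\,Y^\alpha(4-Y)^\beta\,dY$$
maps $\mathbb Z[Y]$ to $\mathbb Z$, because $\frac1\pi\int_0^4Y^j(Y(4-Y))^{-1/2}dY=\binom{2j}j$. So $\Delta=\gamma I(R^2)$ is a positive integer. Lemma 3 becomes
$$y(4-y)\,\kappa_1\,I\Big(\frac{R}{Y-y}\Big)=\Delta,\qquad \Delta\le21\,\kappa_1^2\,y^\alpha(4-y)^\beta .$$
In particular, the algebraic integer $\kappa_1$ divides $\Delta$. Define
$$\tau_\ell=v_\ell(\Delta)-2\langle v_\ell(\kappa_1)\rangle\ \ge\ -v_\ell(\Delta).$$
The product formula and (6) give
$$\sum_\ell\tau_\ell\log\ell\le\alpha e_++\beta e_-+O(1)\le0.81\alpha+O(1). \tag{18}$$
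We shall show that the left side is larger than this.

**Small primes.** Put $b_1=m+\alpha+\frac12$ and $b_2=m+\beta+\frac12$, so that $b_1+b_2=\gamma$. By (3), $\Delta$ divides
$$\frac{4^\gamma H}\pi=\frac{(2b_1)!\,(2b_2)!}{b_1!\,b_2!\,m!\,(\gamma-1-m)!}.$$
Legendre's formula gives $v_\ell(\Delta)\log\ell=O(\log\gamma)$. So the primes with $\ell^2\le2\gamma$ contribute $o(\gamma)$ to (18).

**The valuation of $\Delta$ at large primes.** Let $\ell^2>2\gamma$, and put
$$E(x)=[m]_x+[m+\alpha]_x+[m+\beta]_x+[m+\alpha+\beta]_x+1.$$
With $r$ as in §3, $\Delta$ equals, up to an $\ell$-adic unit,
$$\big(\pi\, c_r^2\,m!\,(m+\alpha)!\,(m+\beta)!\,(m+\alpha+\beta)!\big)^{-1}.$$
By (7) and (9),
$$v_\ell(\Delta)=2(2m'+\alpha'+\beta'+1)-E(\ell).$$
Superadditivity gives
$$[m]\ge m',\quad[m+\alpha]\ge m'+\alpha',\quad[m+\beta]\ge m'+\beta',\quad[m+\alpha+\beta]\ge m'+\alpha'+\beta'. \tag{19}$$
Hence $v_\ell(\Delta)\le1$. As $\Delta$ is an integer, there are two possibilities.

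- If $E(\ell)$ is even, then $v_\ell(\Delta)=0$ and $\tau_\ell=0$.
- If $E(\ell)$ is odd, then $v_\ell(\Delta)=1$ and equality holds throughout (19). In particular, $m'\le m/\ell$ and $|\beta'|\le\alpha'<\alpha/\ell+1$.

**The primes that can divide $\kappa_1$.** Define disjoint intervals $\Omega_1,\Omega_2,\dots$ by prescribing the values of $\big([m]_x,[m+\alpha]_x,[m+\beta]_x,[m+\alpha+\beta]_x\big)$:
$$\Omega_{2i+1}:\ (i,\ i+\tfrac12,\ i-\tfrac12,\ i),\qquad \Omega_{2i+2}:\ (i,\ i+\tfrac12,\ i+\tfrac12,\ i+1).$$
On $\Omega_j$ we have $E=2j-1$. For a prime in $\Omega_j$, the reduced pair is $(\frac12,-\frac12)$ or $(\frac12,\frac12)$. The corresponding polynomial is proportional to $\sin jt/\sin t$ or $\sin jt/\sin2t$, so it vanishes exactly when $N\mid j$.

Fix a small $\varepsilon>0$, and put
$$x_0=\min(m/3,\ 2\alpha/3),\qquad x_1=\max(x_0,\varepsilon\gamma).$$
Let $\ell>x_1$ with $E(\ell)$ odd. Then $m'\le2$ or $\alpha'\le\frac32$. By Lemma 2, the reduced polynomial can vanish at $\cos2t$ only if $(\alpha',\beta')$ is a Chebyshev pair. Since $|\beta'|\le\alpha'$, this means that $\ell$ lies in some $\Omega_j$.

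Lemma 4 now shows that, for large $\gamma$, such a prime has $\tau_\ell=1$ unless $\ell\in\Omega_j$ with $N\mid j$. In that remaining case $\tau_\ell\ge-1$.

**Cancelling the intervals with $N\mid j$.** Put $\gamma_0=2m+\alpha+\beta$ and $h_\pm=\alpha\pm\beta$. Up to endpoints, the definition of $\Omega_j$ reads
$$|\gamma_0-jx|<\min(h_\pm,\ 2x-h_\pm,\ x-h_\mp),$$
with the upper signs for even $j$ and the lower signs for odd $j$. The right side is nondecreasing in $x$. So for $j\ge3$, the expanding map $x\mapsto jx/(j-2)$ sends $\Omega_j$ into $\Omega_{j-2}$, up to endpoints. Consequently
$$|\Omega_j\cap(x_1,\infty)|\le|\Omega_{j-2}\cap(x_1,\infty)|.$$
If $N\mid j$, then $j-2\ge3$ and $N\nmid j-2$.

Only $O(1/\varepsilon)$ of the intervals meet $(x_1,\infty)$, and all lie in $(0,2\gamma]$. By the prime number theorem, the contribution of each $\Omega_j$ with $N\mid j$ is therefore compensated, up to $o(\gamma)$, by that of $\Omega_{j-2}$. The intervals $\Omega_1,\Omega_2$ are not used in this pairing, and they lie above $x_1$. The primes $\ell\le x_1$ contribute at least $-x_1-o(\gamma)$. Thus
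$$\sum_\ell\tau_\ell\log\ell\ge|\Omega_1|+|\Omega_2|-x_0-\varepsilon\gamma-o(\gamma). \tag{20}$$

**The main term.** Explicitly,
$$\Omega_1=\big(\max(2m+2\beta,\ m+\alpha+\beta),\ \ 2m+2\alpha\big],$$
$$\Omega_2=\big(\max(m,\ \tfrac23(m+\alpha),\ \tfrac12(m+\alpha+\beta)),\ \ \min(2m+2\beta,\ m+\alpha+\beta)\big],$$
where an interval may be empty. Using $x_0\le2\alpha/3$ and $x_0\le m/3$, we get
$$|\Omega_1|+|\Omega_2|-x_0\ge\min(m+3\alpha-\beta,\ 3m+\alpha+\beta)-\max\big(m+\tfrac23\alpha,\ \tfrac56m+\tfrac12(\alpha+\beta)\big).$$
The four possible differences are
$$\tfrac73\alpha-\beta,\qquad \tfrac16m+\tfrac52\alpha-\tfrac32\beta,\qquad \gamma_0-\tfrac23\alpha,\qquad \tfrac12\gamma_0+\tfrac76m.$$
Each is at least $0.85\alpha-3$, because $\beta\le\alpha$ and, by Lemma 1, $\gamma_0\ge1.7\alpha-3$.

Now (18) and (20) give $0.04\alpha\le\varepsilon\gamma+o(\gamma)$. For small $\varepsilon$ this contradicts Proposition 5. Together with §4, this proves Theorem B(a). ∎

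## 7. A $p$-adic obstruction

We now drop the standing assumptions of §§2–6.

**Proposition 6.** *Let $N=p^eM$, where $p$ is an odd prime, $e\ge1$ and $p\nmid M$. There is no solution with this $N$ if both of the following hold:*

1. *$M\ge3$, or else $M=1$ and $\alpha=\pm\frac12$;*
2. *$e\ge2$, or $p\ge7$, or else $p=5$ and $M\ne4$.*

This implies the remaining parts of Theorem B. If $N$ is not a prime power or twice a prime power, take $p$ to be its largest prime factor. Then $M\ge3$, and condition 2 fails only if $N=20$ or $N$ is three times a power of $2$. This gives (c). Part (d) follows from (c) and the case $M=1$.

*Proof.* Suppose there is a solution. Let $\mathcal O$ be the ring of integers of $\mathbb Q_p(\zeta)$, with maximal ideal $\mathfrak m$ and residue field $\mathbb F$. Put $z_0=\zeta$ if $e\ge2$, and let $z_0$ be a primitive $M$th root of unity if $e=1$. For $\omega^p=1$, the number $z_0\omega$ is a primitive $N$th root of unity unless $e=1$ and $\omega=1$.

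Put $z=z_0(1+x)$ and $D=(1+x)\,d/dx$. With constant factors removed, the binomial expansion of
$$Y=z^{-(\alpha+\beta+1)/2}(1-z)^{\alpha+1/2}(1+z)^{\beta+1/2}\,P\Big(\frac{2-z-z^{-1}}4\Big)$$
is a power series in $x$ with bounded coefficients, by condition 1. Equation (5) becomes
$$D^2Y=QY,\qquad Q=\frac{\gamma^2}4+Af(z)+Bf(-z)\in\mathcal O[[x]],\qquad f(z)=\frac z{(1-z)^2}.$$
Let $y_i=D^iY(0)$ and $q_i=D^iQ(0)$. Then
$$y_{i+2}=\sum_{j}\binom ijq_j\,y_{i-j}. \tag{21}$$
Scale $Y$ so that $y_0,y_1\in\mathcal O$ and at least one of them is a unit. Then all $y_i$ lie in $\mathcal O$.

*Step 1: two derivatives detect $(A,B)$.* Let $\mu=\min(v_p(A),v_p(B))$. This is finite because the pair is not Chebyshev. Clearly $q_i\in p^\mu\mathcal O$ for $i\ge1$. Let $\mathcal I=\{2,3\}$ if $p^e=5$, and $\mathcal I=\{1,2\}$ otherwise. We claim that
$$\min_{i\in\mathcal I}v_p(q_i)=\mu. \tag{22}$$
With $c=z+z^{-1}$, we have
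$$Df=\frac{z(1+z)}{(1-z)^3},\qquad \frac{D^2f}{Df}=\frac{z(c+4)}{1-z^2},\qquad \frac{D^3f}{Df}=\frac{c+10}{c-2}.$$
If $M=1$, then $A=0$ and $z_0\equiv1 \pmod{\mathfrak m}$, so $q_2$ is $B$ times a unit. If $M\ge3$, consider the determinant of the map $(A,B)\mapsto(q_i)_{i\in\mathcal I}$. Up to a unit it is $8$ for $\mathcal I=\{1,2\}$, and $16\big((z_0+z_0^{-1})^2-10\big)$ for $\mathcal I=\{2,3\}$. The latter is a unit when $p=5$ and $M\ne4$. This proves (22).

*Step 2: using the conjugate zeros.* Write
$$Y=\sum_{r=0}^{p-1}(1+x)^rG_r\big((1+x)^p-1\big)$$
with bounded power series $G_r$. On the $r$th summand, $D$ acts by $G_r\mapsto(r+pD)G_r$. Hence, for $j\ge1$,
$$\lim_{\nu\to\infty}y_{jp^\nu}=\sum_r\hat r^{\,j}G_r(0),$$
where $\hat r=\lim r^{p^\nu}$ is the Teichmüller representative.

For each $p$th root of unity $\omega\ne1$ we have $\sum_r\omega^rG_r(0)=Y(\omega-1)=0$. So all $G_r(0)$ have a common value $G$, and $y_0=pG$. Taking $j=p-1$ shows that $G\in\mathcal O$. Thus $y_0\in\mathfrak m$, and we may normalize $y_1=1$. If $e\ge2$, then $y_0=0$, so $G=0$. Consequently
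$$\lim_{\nu\to\infty}y_{jp^\nu}=0\qquad\text{for }1\le j\le p-2,\text{ and for all }j\ge1\text{ if }e\ge2. \tag{23}$$
This range contains $j=1,2,3$. It contains $j=4,5$ unless $p^e=5$.

*Step 3: all $q_i$ lie in $\mathfrak m$.* In this step we work modulo $\mathfrak m$. Sequences over $\mathbb F$ form a ring under binomial convolution. The shift $S$ is a derivation of this ring, and hence so is $\psi=S^p-S$. Since $D^p=D$ on $\mathbb F[[x]]$, the operator $\psi$ kills the sequence of $D$-derivatives at $0$ of any element of $\mathbb F[[x]]$. In particular it kills $(q_i)$. So $\psi$ acts on the two-dimensional space $\mathcal S$ of solutions of (21).

The Wronskian of two solutions is constant and is therefore killed by $\psi$. Hence $\psi$ has trace zero on $\mathcal S$.

It also has a kernel there. Reduce a primitive multiple of $Y$ to a nonzero solution in $\mathbb F[[x]]$. The differential equation forces its order at $0$ to be $0$ or $1$ modulo $p$. Dividing by a power of $x^p$ gives a solution of order $0$ or $1$, whose sequence is a nonzero element of $\mathcal S\cap\ker\psi$. Thus $\psi^2=0$ on $\mathcal S$.

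Put $b=\psi y\in\mathcal S$. Expanding $(S+\psi)^i$ gives $y_{ip}=y_i+ib_{i-1}$ for $i\ge1$. So $y_{jp^\nu}=y_{jp}$ for $\nu\ge1$, and (23) gives
$$y_j+jb_{j-1}=0$$
for $j$ in the range of (23). From (21),
$$y_2=0,\quad y_3=q_0,\quad y_4=2q_1,\quad y_5=3q_2+q_0^2,\quad y_6=4q_3+6q_0q_1.$$
The equations for $j=1,2$ give $b_0=-1$ and $b_1=0$. Then (21) gives $b_2=-q_0$, $b_3=-q_1$ and $b_4=-q_2-q_0^2$. The equation for $j=3$ gives $q_0=0$.

If $p^e\ne5$, the equations for $j=4,5$ give $q_1=q_2=0$. If $p^e=5$, the identities $b_0=y_5-y_1$ and $b_1=y_6-y_2$ give $q_2=q_3=0$. In either case $\mu>0$ by (22). So all $q_i$ lie in $\mathfrak m$.

*Step 4: the contradiction.* Return to $\mathcal O$. By (21) and Step 3, $y_i\in\mathfrak m$ for all $i\ne1$. Hence, for $i\ge2$,
$$y_{i+2}\equiv q_0y_i+i\,q_{i-1}\pmod{p^\mu\mathfrak m}.$$
Since $q_0\in\mathfrak m$, iteration shows that $y_i\in p^\mu\mathcal O$ for large $i$. It follows that $y_{i+2}\equiv i\,q_{i-1}\pmod{p^\mu\mathfrak m}$ for large $i$.

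Take $i+2=jp^\nu$ with $\nu$ large and $j$ in the range of (23). We obtain $q_{jp^\nu-3}\in p^\mu\mathfrak m$.

Since $(Q-\gamma^2/4)/p^\mu\in\mathcal O[[x]]$ and $D^p\equiv D\pmod p$, the sequence $q_i/p^\mu$ modulo $\mathfrak m$ has period $p-1$ for $i\ge1$. Also $jp^\nu-3\equiv j-3\pmod{p-1}$. Take $j=4,5$ if $p^e\ne5$, and $j=1,2$ if $p^e=5$. Then $q_i\in p^\mu\mathfrak m$ for both $i\in\mathcal I$, contradicting (22). ∎
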